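\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}

\title{Discrete Budget Aggregation:\\ Approximate Truthfulness and Local Dictators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study budget aggregation in which $n$ voters propose fractional divisions of a budget $b$ among $m\ge3$ alternatives, while the outcome must be integral. Schmidt-Kraepelin, Suksompong, and Utke proved that every truthful and onto mechanism is dictatorial. We extend their theorem to mechanisms in which a lie may reduce a voter's $\ell_1$-disutility by up to $\eps$, for every $\eps\ge0$. Dictatorship is forced precisely when $\eps<2/3$. For larger $\eps$ there is still a \emph{local dictator}, who would gain at most $\kappa$ from changing the outcome by up to one unit on every alternative. The best possible $\kappa$ is bounded independently of $n,m,b$ when $\eps<1$, and is $\Theta(\min\{n\eps,m,b\})$ when $\eps\ge1$. It follows that, for any fixed $n\ge2$, the known anonymous mechanisms with gain at most $\min\{m,2b\}$ are optimal up to a constant factor. We also remove the anonymity assumption from the incompatibility of truthfulness and justified representation, with a short proof that needs no computer.
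\end{abstract}

\section{Introduction}

Your department has a hundred teaching assistants to assign to sixty courses, and you have asked the members of a committee for proposals. Their ideal numbers come from enrollment figures and are rarely integers, but an assistant cannot be split. You would like the members to report these numbers honestly. You also suspect that nobody will bother to lie just to move one or two assistants. How much freedom does this give you in choosing a rule?

This is a problem of \emph{budget aggregation}. If the budget is divisible and voters measure their disutility by the $\ell_1$-distance, the moving-phantom mechanisms of \citet{FPPW} are truthful and treat all voters equally. \citet{SSU} showed that such mechanisms also exist when both ballots and outcomes are integral. For fractional ballots and integral outcomes, however, they proved a Gibbard--Satterthwaite theorem: every truthful mechanism that can return all integral allocations is dictatorial. They also observed that rounding the ballots limits the gain from lying to $m$, the number of alternatives. Their results leave open what happens for gains between $0$ and $m$, and in particular whether a constant tolerance suffices to treat voters equally.

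\subsection{Our Contributions}

We call a mechanism \emph{$\eps$-truthful} if no voter can reduce her disutility by more than $\eps$ by lying. Our main result, Theorem~\ref{thm:main}, covers all values of $\eps$ and shows that the behavior changes at $2/3$ and at $1$.

\paragraph{Small Gains.}
The dictatorship theorem holds for every $\eps<2/3$: one voter always obtains her best allocation up to $\eps$. This fails at $\eps=2/3$. For every $\eps<1$, some voter is still a local dictator, with an error that depends only on $\eps$.

\paragraph{Large Gains.}
For $\eps\ge1$, we determine the optimal error of the local dictator up to an absolute constant, simultaneously in all four parameters. The theorem also tolerates an approximate version of the onto assumption. As a consequence, an anonymous onto mechanism must allow a gain of $\Omega(\min\{m,b\}/n)$. This is tight when $n$ is bounded and when $n\le b=O(m)$.

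\paragraph{Proportionality.}
For integral ballots, \citet{SSU} used a SAT solver to show that anonymity, truthfulness, and justified representation (JR) are incompatible for $(n,m,b)=(3,4,3)$. We show, without anonymity, that if $b\ge3$ divides $n$, then truthfulness and JR are compatible exactly when $m\le b$.

\subsection{Related Work}

The dictatorship theorem of \citet{SSU} rests on the work of \citet{ACS}, who extended the theorem of \citet{Gib} and \citet{Sat} to linked domains. We use their idea of spreading decisiveness along triangles, as well as option sets \citep{BP} and the classical Condorcet-cycle argument for shrinking a decisive coalition. For large gains, our triangles have long sides and the allocations inside them behave somewhat like lotteries. Here our use of nearly indifferent voters is inspired by the random dictatorship theorem of \citet{Hyl} and its proof by \citet{DPS}. Our impossibility proofs do not invoke any of these results.

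Bounded gains from manipulation have been studied for exchange economies \citep{Sch}, randomized voting \citep{BiP}, and approval-based budget division \citep{ALV}. Quantitative Gibbard--Satterthwaite theorems such as that of \citet{MR} concern how often a manipulation exists, whereas we consider how much it gains. Recent work on divisible budget aggregation addresses welfare \citep{CFSU} and individual fairness \citep{BBG}. Finally, \citet{Pet} and \citet{DDE} proved that truthfulness conflicts with proportionality in committee and party-approval elections. The first step of our proof for JR adapts the chain of profiles used by \citet{Pet}.

\section{Model and Preliminaries}

Let $[k]=\{1,\dots,k\}$. Throughout, there are $n\ge2$ voters, $m\ge3$ alternatives, and an integer budget $b\ge1$.\footnote{Three alternatives are needed. For $m=2$, rounding each ballot to a nearest integral allocation and returning the lower median is truthful, onto, and anonymous. The condition $(m-1)b\ge2$ in the dictatorship theorem of \citet{SSU} should therefore be read together with $m\ge3$, which their proof uses.}
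A \emph{ballot} is a vector in $\mathbb R_{\ge0}^m$ with sum $b$, and $I$ denotes the set of integral ballots, which we call \emph{allocations}. A \emph{(fractional-input) mechanism} $\A$ maps each profile $P=(p_1,\dots,p_n)$ of ballots to an allocation. A voter with ballot $p$ has disutility $d(p,x)=\|p-x\|_1$ for $x$. We write $e_j$ for the $j$th unit vector and $\one_A=\sum_{j\in A}e_j$. The \emph{support} of a ballot is its set of positive coordinates.

\paragraph{Approximate Truthfulness.}
A mechanism is \emph{$\eps$-truthful} if $d(p_i,\A(P))\le d(p_i,\A(P'))+\eps$ whenever $P$ and $P'$ differ only in the ballot of voter $i$. It is \emph{truthful} if this holds with $\eps=0$.

\paragraph{Onto and Anonymous Mechanisms.}
A mechanism is \emph{$\rho$-onto} if every allocation is within distance $\rho$ of some outcome, and \emph{onto} if this holds with $\rho=0$. It is \emph{anonymous} if permuting the voters never changes the outcome.

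\medskip
The function $t\mapsto|t-x_j|$ is affine between consecutive integers when $x_j$ is an integer. Hence, if allocations $a_1,\dots,a_k$ are pairwise within $\ell_\infty$-distance $1$, every convex combination of them satisfies
\begin{equation}\label{eq:affine}
d\Big(\sum_t\lambda_ta_t,\;x\Big)=\sum_t\lambda_t\,d(a_t,x)\qquad\text{for all }x\in I.
\end{equation}

\subsection{Local Dictators}

Voter $i$ is a \emph{$\kappa$-local dictator} if, for every profile $P$ and every $y\in I$,
\begin{equation}\label{eq:local}
d(p_i,\A(P))\le d(p_i,y)+\kappa\,\|\A(P)-y\|_\infty .
\end{equation}
A $0$-local dictator is a dictator in the usual sense. If a $\kappa$-local dictator casts an integral ballot, then either at most $\kappa/2$ alternatives receive less than she proposed, or at most $\kappa/2$ receive more. The next lemma explains the name.

\begin{lemma}\label{lem:local}
If \eqref{eq:local} holds whenever $\|\A(P)-y\|_\infty=1$, it holds for all $y$. In particular, every voter is a $\min\{m,2b\}$-local dictator.
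\end{lemma}

\begin{proof}
Let $x=\A(P)$ and $r=\|x-y\|_\infty\ge1$. Form two lists of equal length, in which alternative $j$ appears $(y_j-x_j)^+$ and $(x_j-y_j)^+$ times in a row, respectively. For $t\in[r]$, consider the positions congruent to $t$ modulo $r$. Obtain $y^t$ from $x$ by adding a unit for each such entry of the first list and removing a unit for each such entry of the second. Then $y^t\in I$ and $\|x-y^t\|_\infty\le1$. Convexity in each coordinate gives
$d(p_i,x)-d(p_i,y)\le\sum_t\big(d(p_i,x)-d(p_i,y^t)\big)\le\kappa r$.
The second statement follows from $d(x,y^t)\le\min\{m,2b\}$.
\end{proof}

Let $\kappa^*=\kappa^*(n,m,b,\eps)$ be the least $\kappa$ such that every onto $\eps$-truthful mechanism has a $\kappa$-local dictator. The theorem of \citet{SSU} says that $\kappa^*=0$ for $\eps=0$. We prove the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $n\ge2$, $m\ge3$, and $b\ge1$.
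\begin{enumerate}
\item[(a)] If $\eps<2/3$, every onto $\eps$-truthful mechanism has a voter $i$ with $d(p_i,\A(P))\le\min_{y\in I}d(p_i,y)+\eps$ for all $P$. In particular, her ballot is returned whenever it is integral.
\item[(b)] If $2/3\le\eps<1$, then $2\le\kappa^*\le4+\frac1{1-\eps}$.
\item[(c)] If $\eps\ge1$, then $\frac18\min\{n\eps,m,b\}\le\kappa^*\le C\min\{n\eps,m,b\}$.
\end{enumerate}
\end{theorem}

\section{Fractional-Input Mechanisms: Small Gains}\label{sec:small}

We begin with part (a) and the upper bound in part (b). Their complete proof is in Appendix~\ref{app:small}. It uses ballots that rank one allocation first, the rest of a set of mutually adjacent allocations second, and everything else lower. If this set has $k$ elements, both gaps can be made at least $1-\frac1{2k-1}$. An $\eps$-truthful mechanism must respect all gaps larger than $\eps$, and it must then do so for coalitions of any size. Sets with $k\ge2$ are available everywhere, which gives the threshold $2/3$. Larger sets are available at allocations with large support, which gives part (b).

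The following mechanism supplies the lower bound in part (b).

\begin{proposition}\label{prop:corner}
There is an onto $2/3$-truthful mechanism with no $\kappa$-local dictator for any $\kappa<2$.
\end{proposition}

\begin{proof}
Let $v=be_1$ and $t=(p_{2,1}-b+1)^+$. Return the best allocation for voter~1 in $I$ if $t\ge1/3$, and in $I\setminus\{v\}$ otherwise, breaking ties by a fixed order. The mechanism is onto, and only voter~2 could gain by lying.

Her ballot matters only if voter~1 chooses $v$ from $I$. In that case $p_{1,1}>b-1$, so the choice of voter~1 from $I\setminus\{v\}$ has the form $v'=v-e_1+e_j$. With $t'=\min\{p_{2,j},1\}$, we have $d(p_2,v')-d(p_2,v)=2(t-t')$ and $t+t'\le1$. If $t\ge1/3$, voter~2 gains at most $2(1-2t)\le2/3$. Otherwise she gains at most $2t<2/3$.

Finally, if any one voter casts $v$ and all others cast $v-e_1+e_2$, the outcome has the form $v-e_1+e_j$ with $j\ne1$. Taking $y=v$ in \eqref{eq:local} gives $\kappa\ge2$.
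\end{proof}

\section{Fractional-Input Mechanisms: Large Gains}\label{sec:large}

The upper bound in part (c) follows from Lemma~\ref{lem:local} and the next theorem, which relaxes both assumptions of the dictatorship theorem.

\begin{theorem}\label{thm:large}
There is an absolute constant $C$ such that every $\eps$-truthful and $\rho$-onto mechanism has a $C\delta$-local dictator, where $\delta=\max\{1,n\eps+\rho\}$.
\end{theorem}

We outline the argument here and give the complete proof in Appendix~\ref{app:large}. Suppose that two complementary coalitions disagree between allocations that differ by one unit on many more than $\delta$ alternatives. The mechanism could compromise by following each coalition on some of these alternatives. The main step rules this out. At a substantial compromise, each coalition blocks a large change that the other wants. Moving these two victories along triangles produces a pair of allocations on which both coalitions win, which is impossible. Thus every such dispute is decided for one side up to an error of $O(\delta)$. Similar disputes must then have the same winner, so errors do not accumulate as we move through $I$.

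The matching lower bound comes from giving each voter a few alternatives to control.

\begin{proposition}\label{prop:blocks}
For $\eps\ge1$, we have $\kappa^*\ge\frac18\min\{n\eps,m,b\}$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\eps\rfloor$ and $M=\min\{(n-1)k,\lfloor m/2\rfloor\}$. Partition $[M]$ into possibly empty sets $J_2,\dots,J_n$ of size at most $k$, and let $J_1=[m]\setminus[M]$. For $i\ge2$ and $j\in J_i$, the \emph{request} for $j$ is $p_{i,j}$ rounded to a nearest integer. Alternatives $1,\dots,M$ in turn receive their request or all of the remaining budget, whichever is smaller. The units left over are placed in $J_1$ one at a time, each where it is best for voter~1, with ties broken by index.

Voter~1 cannot influence the amounts on $[M]$, and greedy placement is optimal for her by convexity. She therefore cannot gain. Unanimous integral ballots are returned, so the mechanism is onto.

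For $i\ge2$, let $\hat p$ be $p_i$ with the entries in $J_i$ rounded. Start from any misreport and correct her requests one at a time. Correcting the request for $j$ changes its amount by some $h\ge0$ and reduces its distance from $\hat p_j$ by $h$. Earlier amounts do not change. Later amounts are nondecreasing in the budget left for them, so their absolute changes sum to $h$. Hence the distance from $\hat p$ to the outcome does not increase, and her gain from lying is at most $2\|p_i-\hat p\|_1\le k\le\eps$.

Let $L=\min\{b,\lfloor M/2\rfloor\}$ and fix any voter $i$. At least $M$ alternatives lie outside $J_i$, so there are allocations $x,y$ that agree on $J_i$ and satisfy $\|x-y\|_\infty\le1$ and $d(x,y)=2L$. If $i$ casts $y$ and all others cast $x$, the outcome is $x$. Together with Proposition~\ref{prop:corner}, this gives $\kappa^*\ge\max\{2,2L\}\ge\min\{2b,M/2\}$. It remains to note that $M\ge\min\{n\eps/4,m/3\}$.
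\end{proof}

Under this mechanism, every voter has disutility $2b$ at some integral profile. To see this, let all others cast $be_m$, and let her cast $be_1$ if she is voter~1 and $be_{m-1}$ otherwise. The factor $\|\A(P)-y\|_\infty$ in \eqref{eq:local} is therefore necessary already for $\eps=1$.

\subsection{Anonymous Mechanisms}

The proof of Theorem~\ref{thm:large} singles out one voter once $\min\{m,b\}$ is large compared with $\delta$. This yields the following consequence, also proved in Appendix~\ref{app:large}.

\begin{corollary}\label{cor:anon}
Every anonymous, $\eps$-truthful, and $\rho$-onto mechanism satisfies $n\eps+\rho=\Omega(\min\{m,b\})$.
\end{corollary}

\citet{SSU} obtain an anonymous onto $m$-truthful mechanism by rounding the ballots and applying an onto integral moving-phantom mechanism. No gain exceeds $2b$. Thus, for every fixed $n\ge2$, the optimal gain of an anonymous onto mechanism is $\Theta(\min\{m,b\})$.

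The factor $n$ in the corollary is needed. Let $k=\lceil b/n\rceil$, and fix a surjection $\phi$ from the ballots to the vectors in $(\mathbb Z/m\mathbb Z)^b$ with at most $k$ nonzero entries. Assign the $t$th unit of the budget to alternative $\sum_i\phi(p_i)_t$ modulo $m$. This artificial mechanism is anonymous and onto. One voter can move at most $2k$ units, so it is $4\lceil b/n\rceil$-truthful.

\section{Integral Mechanisms: Proportionality}

An \emph{integral mechanism} accepts only integral ballots. Call $\sum_j\min\{p_j,x_j\}=b-d(p,x)/2$ the \emph{utility} of ballot $p$ for $x$.

\paragraph{Justified Representation \citep{ABC,SSU}.}
A mechanism satisfies \emph{JR} if, in every group of at least $n/b$ voters whose supports have a common alternative, some voter has positive utility.

\begin{theorem}\label{thm:jr}
Let $b\ge3$ and let $n$ be a multiple of $b$. A truthful integral mechanism satisfying JR exists if and only if $m\le b$.
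\end{theorem}

\begin{proof}
If $m\le b$, return a fixed allocation with full support. Now let $m>b$ and suppose that such a mechanism exists. Divide the voters into $b$ equal blocks, each casting a common ballot. Changing ballots one at a time shows that no block can gain by lying. We may therefore assume that $n=b$ and that every voter always has positive utility.

For a bijection $\sigma:\{0,\dots,b\}\to[b+1]$, let $P_\sigma$ be the profile in which each voter $i$ casts $be_{\sigma(i)}$. Its outcome must be $x_\sigma=\sum_{i=1}^be_{\sigma(i)}$. Call $(\sigma,i)$ \emph{good} if the outcome remains $x_\sigma$ when $i$ switches to $(b-1)e_{\sigma(i)}+e_{\sigma(0)}$. Let $\tau_i$ be the transposition $(0\ i)$.

\emph{Claim.} If the outcome of $P_\sigma$ remains $x_\sigma$ when $i$ switches to some ballot $p$ with support $\{\sigma(0),\sigma(i)\}$, then $(\sigma\tau_i,k)$ is good for every voter $k\ne i$.

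The voters other than $i$ and $k$ determine $b-2$ units, so we track the other two. After $i$ has switched, let $k$ switch to $(b-1)e_{\sigma(k)}+e_{\sigma(i)}$. Her old ballot would give her utility $2$, so she must benefit from both units. Since $i$ has positive utility, the units go to $\sigma(i)$ and $\sigma(k)$, and $i$ has utility $1$. Next let $i$ switch to $be_{\sigma(0)}$. One unit goes to $\sigma(0)$, and the other goes to $\sigma(i)$ or $\sigma(k)$. The former would give $p$ utility $2$, contradicting truthfulness. This proves the claim.

If voter~2 in any $P_\sigma$ switches to a ballot with support $\{\sigma(0),\sigma(2)\}$, the outcome is $x_\sigma$ or $x_{\sigma\tau_2}$. The claim applies in either case, so some pair $(\sigma,1)$ is good. Apply the claim nine more times, along the product
\[
\tau_1\tau_3\tau_1\tau_3\tau_1\tau_3\,\tau_2\tau_1\tau_2=(1\ 2).
\]
Consecutive indices differ and the last is not $1$, so $(\sigma\circ(1\ 2),1)$ is good as well.

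Let $Q$ be obtained from $P_\sigma$ by letting voter~1 cast $be_{\sigma(0)}$ and voter~2 cast $x_\sigma$. Its outcome places a unit on each of $\sigma(0),\sigma(3),\dots,\sigma(b)$. Voter~2 could obtain utility $b-1$ by casting $be_{\sigma(1)}$, so the last unit goes to $\sigma(1)$ or $\sigma(2)$. Replacing $\sigma$ by $\sigma\circ(1\ 2)$ if necessary, which leaves $Q$ unchanged, assume that it goes to $\sigma(1)$. Now let voter~1 switch to $(b-1)e_{\sigma(1)}+e_{\sigma(0)}$. As $(\sigma,1)$ is good, voter~2 can obtain her ideal allocation $x_\sigma$ by casting $be_{\sigma(2)}$. The outcome is therefore $x_\sigma$, and voter~1 has utility $1$. Returning to $Q$ would give her utility $2$, a contradiction.
\end{proof}

\section{Conclusion and Future Work}

We have extended the dictatorship theorem for discrete budget aggregation to all additive relaxations of truthfulness, with two sharp thresholds and a tight bound beyond the second. We have also shown that the conflict between truthfulness and JR does not depend on anonymity.

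Several questions remain. Our constant $C$ is large, and we have not tried to optimize it. We do not know whether the term $1/(1-\eps)$ in Theorem~\ref{thm:main}(b) is necessary. For anonymous onto mechanisms with many voters and a very large budget, we only know that the optimal gain lies between $\Omega(1+m/n)$ and $m$. Finally, Theorem~\ref{thm:jr} does not cover $b=2$ or electorates whose size is not a multiple of $b$.

\appendix

\section{Missing Proofs from Section~\ref{sec:small}}\label{app:small}

In both appendices, $S\subseteq[n]$ is a coalition, $T=[n]\setminus S$, and $g(p,q)$ is the outcome when all of $S$ cast $p$ and all of $T$ cast $q$.

Fix an onto $\eps$-truthful mechanism with $\eps<1$. Let $s\ge2$ be the least integer with $\eps<1-\frac1{2s-1}$. Then $s=2$ exactly when $\eps<2/3$. If $s\ge3$, minimality gives $2s+1\le4+\frac1{1-\eps}$, so it suffices to find a $(2s+1)$-local dictator. In that case we may assume $m\ge s+3$ and $b\ge s+1$, by Lemma~\ref{lem:local}.

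\paragraph{Cliques.}
Two allocations are \emph{adjacent} if their distance is $2$. An \emph{up-clique} is a set $\{z+e_j:j\in[m]\}$, where $z\in\mathbb Z_{\ge0}^m$ has sum $b-1$. A \emph{down-clique} is a set $\{z-e_j:z_j>0\}$ of size at least two, where $z\in\mathbb Z_{\ge0}^m$ has sum $b+1$. By a \emph{clique} we mean one of these sets.

Two adjacent allocations lie in exactly one clique of each type, with $z$ their coordinatewise minimum or maximum. These two cliques have no further point in common. Every common neighbor of the pair lies in one of them, since distinct neighbors $a+e_j-e_k$ and $a+e_{j'}-e_{k'}$ of $a$ are adjacent exactly when $j=j'$ or $k=k'$.

Consequently, an allocation $x$ outside a clique $K$ has at most two neighbors in $K$. Indeed, if $c$ is one of them, all others lie in the clique of the opposite type through $x$ and $c$.

\paragraph{Sharp Ballots.}
For a clique $K$ of size $k\ge s$ and $a\in K$, define the \emph{sharp ballot with top $a$}
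\[
\langle a,K\rangle=\frac1{2k-1}\Big((k-1)a+\sum_{c\in K}c\Big).
\]
By \eqref{eq:affine}, $(2k-1)\,d(\langle a,K\rangle,x)$ equals $2(k-1)$ for $x=a$ and $4(k-1)$ for $x\in K\setminus\{a\}$. For $x\notin K$, it is at least $2(k-1)+4+4(k-2)=6(k-1)$. Both gaps in disutility therefore exceed $\eps$. A voter who switches to a sharp ballot could report her previous ballot instead. Switching voters one at a time, we obtain two rules.
\begin{itemize}
\item[(R1)] If the outcome is $a$ and some voters switch to sharp ballots with top $a$, it remains $a$.
\item[(R2)] If the outcome is in $K$ and some voters switch to $\langle a,K\rangle$, it remains in $K$.
\end{itemize}
Since the mechanism is onto, (R1) shows that a unanimous sharp ballot yields its top. With (R2), this gives a third rule.
\begin{itemize}
\item[(R3)] If one coalition casts $\langle a,K\rangle$ and its complement casts a common sharp ballot with top in $K$, the outcome is in $K$.
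\end{itemize}

\paragraph{The Sets $X$ and $Y$.}
If $s=2$, let $X=Y=I$. Otherwise, let $X$ and $Y$ consist of the allocations with support of size at least $s$ and $s+1$, respectively. Every clique meeting $X$ has size at least $s$, and every clique meeting $Y$ is contained in $X$. Also, $Y$ contains three members of an up-clique; for $s\ge3$, take $z$ with support $[s]$.

Both sets are connected under adjacency. This is clear for $I$. Among allocations with support of size at least $t$, we can make the coordinates in $[t]$ positive by moving units from outside $[t]$, without shrinking the support, and the set $\{a\in I:a\ge\one_{[t]}\}$ is connected.

Moreover, any two edges of $X$ are joined by a chain of triangles in $X$ in which consecutive triangles share an edge. It suffices to check this for edges from a common $a$ to $a+e_j-e_k$ and $a+e_{j'}-e_{k'}$. Choose $h\notin\{k,k'\}$, with $a_h=0$ if possible. Then
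\[
a+e_j-e_k,\quad a+e_h-e_k,\quad a+e_h-e_{k'},\quad a+e_{j'}-e_{k'}
\]
are neighbors of $a$ in $X$, and consecutive terms are equal or adjacent.

\medskip
For adjacent $a,a'\in X$, say that $S$ \emph{wins} $(a,a')$ if there is a profile with outcome $a$ in which every voter in $T$ casts a sharp ballot with top $a'$.

\begin{lemma}\label{lem:smallwin}
One of $S$ and $T$ wins all ordered adjacent pairs in $X$, and the other wins none.
\end{lemma}

\begin{proof}
We first show that exactly one of the statements ``$S$ wins $(a,a')$'' and ``$T$ wins $(a',a)$'' holds. Let $U,V$ be the two cliques through $a,a'$, and let $x=g(\langle a,U\rangle,\langle a',V\rangle)$. By (R3), $x\in U\cap V=\{a,a'\}$. Suppose that $S$ wins $(a,a')$, as witnessed by ballots $Q$ of $T$. By (R1), the profile in which $S$ casts $\langle a,U\rangle$ and $T$ casts $Q$ has outcome $a$. If $x=a'$, then (R1) would give this profile outcome $a'$. Thus $S$ wins $(a,a')$ exactly when $x=a$. Symmetrically, $T$ wins $(a',a)$ exactly when $x=a'$.

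Next, let $a,a',c\in X$ be distinct members of a clique $K$, and suppose that $S$ wins $(a,a')$. We show that $S$ wins $(c,a')$. Let $K'$ be the other clique through $a',c$, and put $q=\langle a',K'\rangle$. The outcome $y=g(\langle a,K\rangle,q)$ lies in $K$ by (R3). It is not $a'$, since $T$ does not win $(a',a)$. If $y=c$, we are done. Otherwise, let $K''$ be the other clique through $y,c$. Then $g(\langle c,K''\rangle,q)$ lies in $K''$ by (R2) and in $K'$ by (R3). These are distinct cliques of the same type, so this outcome is $c$, as required.

Also, $S$ wins $(a,c)$. Otherwise $T$ would win $(c,a)$, and hence $(a',a)$ by the preceding paragraph. Repeating these two implications, $S$ wins all six ordered pairs of the triangle. Chains of triangles complete the proof.
\end{proof}

Call the two coalitions in Lemma~\ref{lem:smallwin} \emph{winning} and \emph{losing}, respectively. Since the mechanism is onto, $[n]$ is winning.

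\begin{lemma}\label{lem:option}
Let $S$ be winning, fix arbitrary ballots for $T$, and let $O$ be the set of outcomes that $S$ can attain. If $O$ meets $Y$, then $Y\subseteq O$.
\end{lemma}

\begin{proof}
Let $x\in O\cap Y$, let $x'\in Y$ be adjacent to $x$, and let $K$ be a clique through both. If all of $S$ cast $\langle x',K\rangle$, the outcome $y$ lies in $K\subseteq X$ by (R2). If $y\ne x'$, then $T$ wins $(y,x')$, which is impossible. Hence $x'\in O$, and the lemma follows because $Y$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and the upper bound in (b)]
Take an inclusion-minimal winning coalition. It is nonempty. If it is not a singleton, splitting it gives a partition of $[n]$ into three losing coalitions $S_1,S_2,S_3$, one of which may be empty. Choose distinct $a_1,a_2,a_3\in Y$ in an up-clique. With indices modulo $3$, let $K_t$ be the down-clique through $a_t,a_{t+1}$, and let $S_t$ cast $\langle a_t,K_t\rangle$.

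The winning coalition $S_1\cup S_2$ can attain $a_3$ by copying $S_3$, so it can attain $a_2$ by Lemma~\ref{lem:option}. By (R1), it does so when $S_1$ copies $S_2$. By (R2), the original outcome lies in $K_1$. Symmetrically, it lies in $K_2$ and $K_3$. But $K_1\cap K_2=\{a_2\}$ and $K_2\cap K_3=\{a_3\}$, a contradiction.

Hence some $\{i\}$ is winning. Fix a profile with outcome $x$, and let $O$ be the set of outcomes that $i$ can attain. If $s=2$, then $O=I$ by Lemma~\ref{lem:option}, and part (a) follows from $\eps$-truthfulness.

Let $s\ge3$ and $y\in I\setminus\{x\}$. If $x\notin Y$, its support has size at most $s$, so $d(x,y)=2\sum_j(x_j-y_j)^+\le2s\|x-y\|_\infty$. If $x\in Y$, then $Y\subseteq O$. Moving at most $s$ units of $y$ to empty alternatives produces a member of $Y$, so $d(p_i,x)\le d(p_i,y)+2s+\eps$. In both cases, \eqref{eq:local} holds with $\kappa=2s+1$.
\end{proof}

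\section{Missing Proofs from Section~\ref{sec:large}}\label{app:large}

Fix an $\eps$-truthful and $\rho$-onto mechanism, and let $\delta=\max\{1,n\eps+\rho\}$. All constants hidden by $O(\cdot)$ are absolute. Every statement below also holds with $S$ and $T$ exchanged.

\subsection{Basic Estimates}

If all members of a coalition have ballot $p$, no joint misreport reduces $d(p,\cdot)$ by more than $n\eps\le\delta$. To see this, switch the members back to $p$ one at a time. We call this the \emph{coalition bound}. It implies that a unanimous ballot yields an outcome within $\delta$ of its optimal disutility.

Let $r_S(a;q)$ be the least distance from $a$ to an outcome that $S$ can attain while all of $T$ cast $q$. By the coalition bound,
\begin{equation}\label{eq:attain}
d(p,g(p,q))\le d(p,a)+r_S(a;q)+\delta .
\end{equation}

\paragraph{Flat Pairs.}
An ordered pair $(a,a')$ of allocations is \emph{flat} if $\|a-a'\|_\infty=1$. Its \emph{length} is $D=d(a,a')$. For $0<\eta\le1$, put
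\[
[a,a']_\eta=\tfrac{1+\eta}2\,a+\tfrac{1-\eta}2\,a',\qquad [a,a']=[a,a']_{1/5}=\tfrac35a+\tfrac25a',
\]
and let $\ex_{a,a'}(x)=d(a,x)+d(a',x)-D\ge0$. For $p=[a,a']_\eta$ and $x\in I$, identity \eqref{eq:affine} gives
\begin{equation}\label{eq:regret}
d(p,x)-d(p,a)=\eta\,d(a,x)+\tfrac{1-\eta}2\ex_{a,a'}(x).
\end{equation}
Since a coalition can copy the ballot of its complement, it follows that
\begin{equation}\label{eq:copy}
r_S(a;[a,a']_\eta)\le\delta/\eta .
\end{equation}

Define $w_S(a,a')=r_S(a;[a',a])$. This measures how closely $S$ can enforce $a$ against opponents who prefer $a'$. For any two flat pairs $(a,a')$ and $(c,c')$,
\begin{equation}\label{eq:exclusive}
d(c,a')\le5\big(w_S(a,a')+w_T(c',c)+d(a,c)+d(a',c')+2\delta\big).
\end{equation}
Indeed, let $y=g([c,c'],[a',a])$. By \eqref{eq:attain} and \eqref{eq:regret}, we have $d(c,y)\le5(d(a,c)+w_S(a,a')+\delta)$ and $d(a',y)\le5(d(a',c')+w_T(c',c)+\delta)$.

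\paragraph{Triangles.}
In this appendix, a \emph{triangle of side $D=2L$} consists of three allocations $z+\one_{A_t}$, or three allocations $z-\one_{A_t}$, where $A_1,A_2,A_3$ are disjoint sets of size $L\ge1$. For its vertices $a,a',c$ in any order and every $x\in I$,
\begin{equation}\label{eq:triangle}
d(a,x)+d(a',x)+d(c,x)\ge2D,\qquad d(a',x)\le d(a,x)+d(c,x).
\end{equation}
For the first type, let $\ell=\sum_j(z_j-x_j)^+$ and $k_t=|\{j\in A_t:x_j>z_j\}|$. Then $d(z+\one_{A_t},x)=2(\ell+L-k_t)$ and $k_1+k_2+k_3\le L+\ell$, which give both inequalities. For the second type, apply the same computation to the negated vectors.

\subsection{Two Coalitions}

The first lemma shows that a victory depends little on the precise ballot of the opponents.

\begin{lemma}\label{lem:transfer}
Let $(a,a')$ be a flat pair of length $D$, and let $\delta/D\le\theta\le1$. Suppose that $r_S(a;q)\le\theta D$ for a ballot $q$ such that $[a',a]$ lies coordinatewise between $a$ and $q$. Then $r_S(a;[a',c])=O(\sqrt\theta D)$ for every flat pair $(a',c)$.
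\end{lemma}

\begin{proof}
Let $\eta=\sqrt\theta/2$, $p=[a,a']_\eta$, $x_0=g(p,q)$, and $x=g(p,[a',c])$. By \eqref{eq:attain} and \eqref{eq:regret}, $d(a,x_0)\le2\theta D/\eta=4\sqrt\theta D$. By \eqref{eq:attain} and \eqref{eq:copy},
\[
d(p,x)\le d(p,a')+6\delta=d(p,a)+\eta D+6\delta,
\]
so \eqref{eq:regret} gives $\ex_{a,a'}(x)=O(\sqrt\theta D)$.

Coalition $T$ with ballot $q$ could change $x_0$ to $x$. Therefore
\begin{align*}
-d(a,x_0)-\delta&\le d(q,x)-d(q,a)\\
&\le d([a',a],x)-d([a',a],a)=\tfrac35\ex_{a,a'}(x)-\tfrac15d(a,x).
\end{align*}
The second inequality uses the triangle inequality and $d(q,a)=d(q,[a',a])+d([a',a],a)$. Rearranging gives $d(a,x)=O(\sqrt\theta D)$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $a,a',c$ form a triangle of side $D$, and let $\delta/D\le\theta\le1$. If $w_S(a,a')\le\theta D$, then $w_S(a,c)$ and $w_S(c,a')$ are both $O(\sqrt\theta D)$.
\end{lemma}

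\begin{proof}
Let $q=[a',c]$. By Lemma~\ref{lem:transfer}, $E=r_S(a;q)=O(\sqrt\theta D)$.

For the first bound, let $x=g(a,[c,a])$, and put $\alpha=d(a,x)$, $\beta=d(a',x)-D$, and $\gamma=d(c,x)-D$. Since $r_T(a;a)\le\delta$, inequality \eqref{eq:attain} for $T$ gives
\[
2\alpha+3\gamma\le10\delta .
\]
The outcome $g(a,q)$ is within $E+\delta$ of $a$, and $T$ could change it to $x$. Thus $d(q,x)\ge d(q,a)-E-2\delta$, that is, $3\beta+2\gamma\ge-5E-10\delta$. By \eqref{eq:triangle}, $\beta\le\alpha+\gamma$, so
\[
3\alpha+5\gamma\ge-5E-10\delta .
\]
Hence $w_S(a,c)\le\alpha=5(2\alpha+3\gamma)-3(3\alpha+5\gamma)\le15E+80\delta$.

For the second bound, let $\eta=\sqrt\theta/2$, $p=[c,a]_\eta$, and $y=g(p,q)$. By \eqref{eq:attain}, $d(p,y)\le d(p,a)+E+\delta=d(p,c)+\eta D+E+\delta$. So \eqref{eq:regret} gives $\ex_{c,a}(y)=O(\sqrt\theta D)$, and \eqref{eq:triangle} gives $d(a',y)-D\ge-\ex_{c,a}(y)$. On the other hand, \eqref{eq:attain} and \eqref{eq:copy} for $T$ give
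\[
\tfrac35\big(d(a',y)-D\big)+\tfrac25d(c,y)=d(q,y)-d(q,c)\le\delta/\eta+\delta=O(\sqrt\theta D).
\]
Hence $w_S(c,a')\le d(c,y)=O(\sqrt\theta D)$.
\end{proof}

We can now rule out compromises. The error in the next lemma does not depend on the length of the pair.

\begin{lemma}\label{lem:dichotomy}
There is an absolute constant $C_1\ge1$ such that $\min\{w_S(a,a'),w_T(a',a)\}\le C_1\delta$ for every flat pair $(a,a')$.
\end{lemma}

\begin{proof}
Let $p=[a,a']$, $q=[a',a]$, and $y=g(p,q)$. If the conclusion fails, both $d(a,y)$ and $d(a',y)$ exceed $C_1\delta$. We derive a contradiction for large $C_1$.

Write $a=z+\one_A$ and $a'=z+\one_{A'}$ with $A,A'$ disjoint. Split $A$ into $A_+=\{j\in A:y_j>z_j\}$ and $A_-=A\setminus A_+$, and split $A'$ in the same way. We first show that all four parts are large. Put $\ell=\sum_j(z_j-y_j)^+$, $u=|A_-|$, and $t=|A'_+|$. Then
\[
d(a,y)=2(\ell+u),\qquad d(a',y)-d(a',a)=2(\ell-t),\qquad t\le\ell+u,
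\]
where the inequality follows from $|A_+|+t\le|A|+\ell$. By \eqref{eq:attain} and \eqref{eq:copy} for $T$, we have $d(q,y)\le d(q,a)+6\delta$, which reads
\[
5\ell+2u\le3t+15\delta .
\]
This gives $d(a,y)\le3t+15\delta$ and, after substituting $t\le\ell+u$, also $d(a,y)\le3u+15\delta$. By symmetry, each of the four parts has at least $L=\lceil(C_1/3-5)\delta\rceil$ elements.

Choose sets $G\subseteq A_-$, $H\subseteq A'_+$, $G'\subseteq A'_-$, and $H'\subseteq A_+$ of size $L$, and define the allocations
\[
v=y+\one_G-\one_H,\qquad v'=y+\one_{G'}-\one_{H'},\qquad c=y+\one_G-\one_{H'} .
\]
The ballot $[v',y]$ lies coordinatewise between $y$ and $q$, and $[v,y]$ lies between $y$ and $p$. Also, $r_S(y;q)=r_T(y;p)=0$. With $\theta=\delta/(2L)$, which tends to $0$ as $C_1$ grows, Lemma~\ref{lem:transfer} gives
\[
w_S(y,v')=O(\theta^{1/2}L),\qquad w_T(y,v)=O(\theta^{1/2}L).
\]
The allocations $y,v',c$ form a triangle, obtained by adding $\one_{H'},\one_{G'},\one_G$ to $y-\one_{H'}$. Two applications of Lemma~\ref{lem:rotate} give $w_S(c,v')=O(\theta^{1/4}L)$ and then $w_S(c,y)=O(\theta^{1/8}L)$. The allocations $y,v,c$ also form a triangle, obtained by subtracting $\one_G,\one_H,\one_{H'}$ from $y+\one_G$. One application gives $w_T(y,c)=O(\theta^{1/4}L)$.

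Now \eqref{eq:exclusive}, with both pairs equal to $(c,y)$, yields $2L=O(\theta^{1/8}L)$. The hidden constant does not depend on $C_1$, so this is false when $C_1$ is large enough.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:large} and Corollary~\ref{cor:anon}}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $C_2$ be an absolute constant that is sufficiently large compared with $C_1$, and let $L=\lceil C_2\delta\rceil$ and $D=2L$. If $m<3L$ or $b<L$, Lemma~\ref{lem:local} proves the theorem. Otherwise, a triangle of side $D$ exists. Call a flat pair \emph{long} if its length is at least $D$, and say that $S$ \emph{wins} $(a,a')$ if $w_S(a,a')\le C_1\delta$.

\paragraph{Step 1: The winner does not depend on the pair.}
Suppose that $S$ wins a long pair $(a,a')$, and let $(c,c')$ be a flat pair with $d(a,c)\le2$ and $d(a',c')\le2$. Then $S$ wins $(c,c')$. Otherwise $T$ wins $(c',c)$ by Lemma~\ref{lem:dichotomy}, and \eqref{eq:exclusive} gives $D-2\le5(2C_1\delta+4+2\delta)$. This is false for large $C_2$, as $\delta\ge1$.

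Any two long pairs are joined by such steps through long pairs. Write a pair as $(z+\one_A,z+\one_{A'})$. The following steps are reversible and change each allocation by at most $2$:
\begin{itemize}
\item if $|A|>L$, delete an element $j$ from $A$ and an element from $A'$, and add $e_j$ to $z$;
\item move one unit of $z$;
\item apply a transposition of $[m]$ to both $A$ and $A'$, keeping $z$ fixed.
\end{itemize}
The first reduces the length to $D$, and the other two connect all flat pairs of that length.

Thus a coalition that wins one long pair wins them all. By Lemma~\ref{lem:dichotomy} and \eqref{eq:exclusive}, exactly one of $S$ and $T$ does so. Call it \emph{winning} and the other \emph{losing}. Since $\rho\le\delta$, the coalition $[n]$ is winning.

\paragraph{Step 2: Some voter is winning.}
Otherwise, splitting a minimal winning coalition gives a partition of $[n]$ into losing coalitions $S_1,S_2,S_3$. Take a triangle $a_1,a_2,a_3$ of side $D$. With indices modulo $3$, let $S_t$ cast $[a_t,a_{t+1}]$, and let $x$ be the outcome.

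Put $\theta=C_1\delta/D$. The coalition $S=S_1\cup S_2$ wins $(a_2,a_3)$, so Lemma~\ref{lem:transfer} gives $r_S(a_2;[a_3,a_1])=O(\sqrt\theta D)$. By \eqref{eq:attain} and \eqref{eq:regret}, the outcome is within $O(\sqrt\theta D)$ of $a_2$ when $S_1$ copies $S_2$. The coalition bound for $S_1$ now implies
\[
\tfrac35d(a_1,x)+\tfrac25d(a_2,x)\le\tfrac35D+O(\sqrt\theta D).
\]
Adding the three cyclic versions gives $\sum_td(a_t,x)\le\frac95D+O(\sqrt\theta D)$. For large $C_2$, this contradicts \eqref{eq:triangle}.

\paragraph{Step 3: A winning voter is a local dictator.}
Let $S=\{i\}$ be winning. Then $w_S(y,x)=O(\delta)$ for every flat pair $(y,x)$. For long pairs this holds by definition, and for the others \eqref{eq:copy} gives $w_S(y,x)\le D+5\delta$.

Consider any profile with outcome $x$, and let $(y,x)$ be flat. Let all voters other than $i$ switch to $[x,y]$, and call the new outcome $x'$. They could switch back, so the coalition bound and \eqref{eq:regret} give $d(x,x')\le5\delta$. By \eqref{eq:attain},
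\[
d(p_i,x)\le d(p_i,x')+5\delta\le d(p_i,y)+w_S(y,x)+6\delta\le d(p_i,y)+O(\delta).
\]
Lemma~\ref{lem:local} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anon}]
If $n\eps+\rho<1$, the mechanism is onto and $\eps<2/3$. By anonymity, every voter then has the guarantee in Theorem~\ref{thm:main}(a), which is impossible when two voters cast different integral ballots. Hence $\delta=n\eps+\rho$.

With the notation of the preceding proof, it suffices to rule out that $m\ge3L$ and $b\ge L$. In that case some voter is winning, so by anonymity voters~1 and~2 both are. Take a flat pair $(a,a')$ of length $D$. If voter~1 casts $[a,a']$ and all others cast $[a',a]$, then \eqref{eq:attain} and \eqref{eq:regret} place the outcome within $E=5(C_1+1)\delta$ of $a$. Let voters $3,\dots,n$ switch to $[a,a']$. By the coalition bound and \eqref{eq:regret}, the new outcome is within $5(E+\delta)$ of $a$. Since voter~2 is winning, it is also within $E$ of $a'$. Thus $D\le6E+5\delta$, which is false for large $C_2$.
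\end{proof}

\end{document}
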